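# Differential φ-modules and representations of finite height for an arbitrary Frobenius lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poyeton and Gao attach a differential equation to a $p$-adic Galois representation by differentiating the Galois action along the Kummer tower, where $\varphi(u)=u^p$. We construct this differential equation for every Frobenius lift $\varphi(u)=f(u)$, without assuming that the tower lies in a $p$-adic Lie extension. We then determine exactly when finite $E$-height implies potential semistability. We also determine exactly when restriction to the tower is fully faithful on crystalline representations, which settles a question of Cais and Liu for $\mathbf Q_p$-coefficients.

## 1. Introduction

### Setting

Let $p$ be any prime and $k$ a perfect field of characteristic $p$. Put $W=W(k)$, with Frobenius $\sigma$, and $K_0=W[1/p]$. Let $K/K_0$ be totally ramified of degree $e$, with uniformizer $\pi$ of minimal polynomial $E$.

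Fix any $f\in uW[[u]]$ with $f\equiv u^p \pmod p$, and extend $\sigma$ to $\mathfrak S=W[[u]]$ by $\varphi(u)=f$. Choose $\pi_0=\pi$ and $\pi_n\in\mathfrak m_{\overline K}$ with $f^{\sigma^{-n}}(\pi_n)=\pi_{n-1}$. Put
$$K_n=K(\pi_n),\qquad H=G_{\bigcup K_n},\qquad \lambda=\prod_{n\ge0}\varphi^n\big(E/E(0)\big),\qquad c=\frac{\lambda f'}{\varphi(\lambda)}=\frac{f'E}{E(0)}.$$
Let $\mathcal O$ be the ring of analytic functions on the open unit disc over $K_0$. Let $\mathcal R$ be the Robba ring and $\mathcal E^\dagger$ its field of bounded elements. Let $z_n$ be the zero of $\varphi^n(E)$, viewed as a closed point of the disc.

A representation $V$ of $G_K$ has *finite $E$-height* if $V|_H$ comes from a finite free $\mathfrak S$-module $\mathfrak M$ with an isomorphism $\varphi^*\mathfrak M[1/E]\simeq\mathfrak M[1/E]$.

### What was known

**The case $f=u^p$.** Using the overconvergence theorem of [GP], Poyeton [Poy] and Gao [Gao] attach to $V$ a $\varphi$-module over $\mathcal R$ with a differential operator $N_\nabla$. Poyeton recovers $D_{\rm cris}$ and $D_{\rm st}$ from it and characterizes potential semistability, following Berger's cyclotomic theory [Ber02, Ber08].

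Gao proves that $V$ has finite $E$-height if and only if $V|_{G_{K_n}}$ extends to a semistable representation of $G_K$, for an explicit $n$. This is the precise form of Theorem D of [Poy]. Mondal [Mon] proves a relative version of the potential semistability, again with $\varphi(u)=u^p$.

**General $f$.** For polynomial $f$, Cais and Liu [CL] prove that crystalline representations have finite $E$-height. For any $f$ this follows from [BS]. They also prove that restriction to $H$ is fully faithful on crystalline representations with weights in $[0,h]$ under two assumptions: $v_p(f'(0))>h$, and no $\varphi^n(f/u)$ is a power of $E$. They suspect that the second assumption is unnecessary, and they point out that they cannot define $N_\nabla$. Du and Liu [DL] prove overconvergence for these towers when $k$ is finite.

The preprint [RAP] describes $(\varphi,\Gamma)$-modules as vector bundles on a stack, which are $D$-modules away from the Hodge–Tate locus. This is close in spirit to Theorem A below. I do not use it, and I have not checked whether Theorem A can be derived from it.

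### Results

A *differential $\varphi$-module* is an étale $\varphi$-module $D$ over $\mathcal R$ with an additive map $N:D\to D$ such that
$$N(ax)=\lambda a'x+aN(x),\qquad N\varphi=c\,\varphi N.$$
Equivalently, $\partial=\lambda^{-1}N$ is a connection with at most simple poles at the $z_n$, and $\partial\varphi=f'\varphi\partial$. For $f=u^p$ one has $N_\nabla=-uN$.

Let $\mathrm{Rep}_\infty$ be the category of $p$-adic representations of some $G_{K_n}$. Its morphisms are the linear maps that are equivariant for some $G_{K_n}$.

**Theorem A.** For every $f$ there is a tensor equivalence $V\mapsto D(V)$ from $\mathrm{Rep}_\infty$ to the category of differential $\varphi$-modules. The underlying $\varphi$-module corresponds to $V|_H$.

Let $\mathcal R^{\rm nr}$ be the union of the rings $\mathcal R\otimes F$, for $F/\mathcal E^\dagger$ finite unramified.

**Theorem B.** Let $V\in\mathrm{Rep}_\infty$ and $D=D(V)$.

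1. $D_{\rm pst}(V)=(\mathcal R^{\rm nr}[1/\lambda,\log u]\otimes D)^{\partial=0}$. For $n\gg0$,
$$D_{\rm st}(V|_{G_{K_n}})=D[1/\lambda,\log u]^{\partial=0},\qquad D_{\rm cris}(V|_{G_{K_n}})=D[1/\lambda]^{\partial=0}.$$
2. If one of these three spaces has dimension $\dim V$, then a basis of it is a basis of the module in which the horizontal sections are taken.
3. $V$ is potentially semistable if and only if, for all $n\gg0$, $\partial$ has a basis of formal meromorphic horizontal sections at $z_n$.

The main theorem shows that the classification of finite height representations depends on $f$. Let $m=\mathrm{ord}_u f$, so $1\le m\le p$. Call $(f,E)$ *exceptional* if $m<p$ and some $\varphi^n(f/u^m)$, $n\ge0$, is a unit times a power of $E$.

**Theorem C.** Let $V$ be a $p$-adic representation of $G_K$.

1. If $m=p$, then $V$ has finite $E$-height if and only if some $V|_{G_{K_n}}$ extends to a **semistable** representation of $G_K$.
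2. If $m<p$ and $(f,E)$ is not exceptional, then $V$ has finite $E$-height if and only if some $V|_{G_{K_n}}$ extends to a **crystalline** representation of $G_K$.
3. If $(f,E)$ is exceptional, then $G_K$ has a two-dimensional representation of finite $E$-height that is **not Hodge–Tate**.

In cases 1 and 2, the exponents of the elementary divisors of $\varphi_{\mathfrak M}$ at $E$ are the jumps of the Hodge filtration. In these cases $K_n$ may also be replaced by a subfield $L\supset K$ with $LK^{\rm ur}/K$ Galois.

Thus finite $E$-height implies potential semistability exactly when $(f,E)$ is not exceptional. The cyclotomic tower is exceptional. So is the pair $f=u^3+3u^2$, $E=u+3$ for $p=3$, which satisfies both assumptions of Cais and Liu.

**Theorem D.** Let $v=v_p(f'(0))\in\{1,2,\dots,\infty\}$ and $h\ge0$. Restriction to $H$ fails to be fully faithful on crystalline representations of $G_K$ with Hodge–Tate weights in $[0,h]$ if and only if
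$$v\le h\quad\text{and}\quad E^{v-1}\ \text{divides}\ \tfrac{d}{du}\varphi^n(u)\ \text{for some } n.$$

In particular $v>h$ alone gives full faithfulness, as Cais and Liu suspected. They also allow larger coefficient fields, which I do not treat.

For many towers no Hodge-theoretic hypothesis is needed.

**Theorem E.** The restriction functor $\mathrm{Rep}_\infty\to\mathrm{Rep}_{\mathbf Q_p}(H)$ is fully faithful if and only if
$$\omega-\varphi^*\omega=df'/f'$$
has no solution $\omega\in\lambda^{-1}\mathcal R\,du$. For example, it is fully faithful for $f=u^p+p^3u$ and all but countably many $\pi$.

For $f=u^p$, Theorems A and B are essentially in [Poy], and Theorem C(1) is Gao's theorem. Unlike Theorem C of [Poy], this paper treats only étale modules.

**Method.** There is no Lie algebra to differentiate along, so we expand the Galois action in powers of $(g(u)-u)/\lambda$. We obtain enough expandable vectors by transport from the cyclotomic tower. That step adapts ideas of [BC, Ber16, GP], including the use of $t/\lambda$. Theorems C–E then come from following poles under the dynamics of $f$.

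## 2. Rings

Let $C$ be the completion of $\overline K$ and $A_{\inf}=W(\mathcal O_{C^\flat})$. Put $\bar u=(\pi_n\bmod p)\in\mathcal O_{C^\flat}$, so $|\bar u|=p^{-1/e}$.

Since $f'\equiv0\pmod p$, the map $x\mapsto\varphi^{-1}(f(x))$ is a contraction on the lifts of $\bar u$. As in [CL, §2.1], we identify $u$ with its fixed point. This embeds $\mathfrak S$ in $A_{\inf}$ compatibly with $\varphi$. We have $\theta\varphi^{-n}(u)=\pi_n$ and $\ker(\theta\varphi^{-n})=(\varphi^n(E))$, and the stabilizer of $u$ in $G_K$ is $H$.

The series $\varphi^n(E)$ is a unit times an Eisenstein polynomial of degree $ep^n$. Hence $K_n/K$ is totally ramified of degree $p^n$. By tilting, $H$ is the absolute Galois group of $k((\bar u))$.

For $r>0$ put $\|\sum p^n[x_n]\|_r=\sup p^{-n}|x_n|^r$. For a compact interval $I\subset(0,\infty)$, let $\widetilde{\mathcal R}^I$ be the completion of $A_{\inf}[1/p,1/[\bar u]]$ for $\|\cdot\|_I=\max_{r\in I}\|\cdot\|_r$. Put $\widetilde{\mathcal R}^r=\varprojlim_{I\subset(0,r]}\widetilde{\mathcal R}^I$ and $\widetilde{\mathcal R}=\bigcup_r\widetilde{\mathcal R}^r$. We use these standard facts ([KL, §§4, 5, 8.5], [Ber02, §2]).

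* $\widetilde{\mathcal R}^I$ is a Banach domain on which $G_{K_0}$ acts continuously by isometries, and $\varphi:\widetilde{\mathcal R}^I\to\widetilde{\mathcal R}^{I/p}$ is an isometric isomorphism.
* Restriction maps are injective, sections glue over intersecting intervals, and $\widetilde{\mathcal R}^{\varphi=1}=\mathbf Q_p$.
* The field $\widetilde{\mathcal E}^\dagger\subset\widetilde{\mathcal R}$ of overconvergent elements of $W(C^\flat)[1/p]$ is henselian, and étale $\varphi$-modules over it are trivial. On it, $\|x\|_r$ tends to the $p$-adic norm of $x$ as $r\to0$.
* If $t$ is Fontaine's period, then $b=t/\lambda$ is a unit of $\widetilde{\mathcal R}^1$. Indeed $t$ and $\lambda$ have the same simple zeros there.

The series $f'/p$ lies in $\mathfrak S$ and its coefficient of $u^{p-1}$ is a unit. So $f'$ has finitely many zeros, and $c$ is a $p$-adic unit of $\mathcal E^\dagger$.

Let $\mathcal R^I$ be the ring of functions on the annulus $\{|u|=p^{-r/e}: r\in I\}$, and define $\mathcal R^r$ likewise. Fix $r_0<1$ such that $c$ is a unit of $\mathcal R^{r_0}$. In §§2–5 all intervals lie in $(0,r_0]$ and have rational endpoints.

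For $r\le r_0$ we have $\|u-[\bar u]\|_r<\|[\bar u]\|_r=p^{-r/e}$. For irrational $r$, a Laurent polynomial in $u$ therefore has a unique dominant term. By continuity in $r$, the map $\mathcal R^I\to\widetilde{\mathcal R}^I$ is an isometry.

**Lemma 2.1.** Let $D=\mathcal R\otimes D^\dagger$ with $D^\dagger$ étale over $\mathcal E^\dagger$. Then $V(D)=(\widetilde{\mathcal R}\otimes D)^{\varphi=1}$ is Fontaine's representation of $H$ attached to $D^\dagger$. It satisfies $\widetilde{\mathcal R}\otimes V(D)=\widetilde{\mathcal R}\otimes D$, and
$$V(D)^H=D^{\varphi=1}=(D^\dagger)^{\varphi=1}.$$
In particular $D\mapsto V(D)$ is fully faithful.

*Proof.* The first two claims hold because $\widetilde{\mathcal E}^\dagger\otimes D^\dagger$ is trivial. Let $\mathcal E$ be the completion of $\mathcal E^\dagger$. By [Fon], $V(D)^H=(\mathcal E\otimes D^\dagger)^{\varphi=1}$. So it suffices to show that $\mathcal E\cap\widetilde{\mathcal E}^\dagger=\mathcal E^\dagger$.

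Write $x\in\mathcal O_{\mathcal E}$ as $\sum p^nx_n$, where each $x_n$ is zero or lies in $u^{\mathbf Z}\mathfrak S^\times$. Then $\|x_n\|_r=|\bar x_n|^r$. If $\|x\|_r\le A$, then $\|x_0\|_r\le A$, and inductively $\|p^nx_n\|_r\le A$ for all $n$. Hence $x\in\mathcal E^\dagger$. ∎

Let $F=\mathcal E^\dagger(w)\subset\widetilde{\mathcal E}^\dagger$ be a finite unramified Galois extension. It is stable under $\varphi$, and $H$ surjects onto its Galois group. For $J$ close enough to $0$, put $\mathcal R_F^J=\mathcal R^J[w]\subset\widetilde{\mathcal R}^J$.

The coordinates of $y\in\mathcal R^J_F$ in the powers of $w$ are the traces of $y$ times the elements of the dual basis. They are therefore continuous in $y$. So $\mathcal R_F^J$ is closed, and it is a finite free Galois extension of $\mathcal R^J$. Define
$$\mathcal A^I=\bigcup_F\ \bigcup_{n\gg0}\varphi^{-n}\big(\mathcal R_F^{I/p^n}\big)\subset\widetilde{\mathcal R}^I .$$
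This is a filtered union of closed subrings, which we call *levels*. We have $\varphi(\mathcal A^I)=\mathcal A^{I/p}$ and $(\mathcal A^I)^H=\bigcup_n\varphi^{-n}(\mathcal R^{I/p^n})$.

**Lemma 2.2.** The ring $\mathcal A^I$ is dense in $\widetilde{\mathcal R}^I$. If $y$ is a unit of $\widetilde{\mathcal R}^I$ and $y^{p^j}\in\mathcal A^I$ for some $j\ge0$, then $y^{\pm1}\in\mathcal A^I$.

*Proof.* The elements $[x]$ with $0\ne x\in k((\bar u))^{\rm sep}$ span a dense subspace. Lift such an $x$ to $a\in F$, for some $F$. For $n\gg0$,
$$\|\varphi^{-n}(a)/[x^{1/p^n}]-1\|_I=\|a/[x]-1\|_{I/p^n}\le p^{-1/2}.$$
Hence $\varphi^{-n}(a)^{p^n}\to[x]$, which proves density.

If $j=0$, choose $y_0\in\mathcal A^I$ close to $y^{-1}$. Then $yy_0$ is close to $1$, so it is invertible in its level.

In general choose $y_0\in\mathcal A^I$ close to $y$. By the case $j=0$ it is a unit of $\mathcal A^I$. Then $y/y_0=\exp\big(p^{-j}\log(y^{p^j}/y_0^{p^j})\big)$ lies in a level. ∎

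## 3. Differentiating the Galois action

Fix $I$ and put $B=\widetilde{\mathcal R}^I$. For large $n$, $\lambda$ is a unit of $\mathcal R^I$ times the product of the coprime elements $E,\dots,\varphi^n(E)$. Each of these divides $g(u)-u$ when $g\in G_{K_n}$. So
$$\delta(g)=\frac{g(u)-u}{\lambda}\in B$$
is a continuous function on $G_{K_n}$. It vanishes exactly on $H$, which is not open.

Let $\mathcal W$ be a finite free $B$-module with a continuous semilinear action of some $G_{K_n}$. Let $\mathcal W\{X\}$ be the module of series $\sum x_jX^j$ with $\|x_j\|\le A^{j+1}$ for some $A$.

*Identity principle.* A series in $\mathcal W\{X\}$ that vanishes on a sequence of nonzero elements of $B$ tending to $0$ is zero. Indeed its constant term vanishes by continuity, and since $B$ is a domain we may divide by $X$ and repeat.

Call $x\in\mathcal W$ *analytic* if there is $x(X)=\sum x_jX^j\in\mathcal W\{X\}$ with
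$$g(x)=x(\delta(g))\quad\text{for all $g$ near }1.$$
The series is unique by the identity principle. Put $N(x)=x_1$. Analyticity and $N$ are compatible with sums, restriction and gluing. Products of analytic vectors are analytic, and $N$ satisfies the Leibniz rule.

By Taylor's formula, every $a\in\mathcal R^I$ is analytic and $N(a)=\lambda a'$. Also $\mu_g:=g(\lambda)/\lambda=1+\lambda'\delta(g)+\cdots$ is a convergent series in $\delta(g)$.

**Lemma 3.1.**

1. An analytic vector $x$ satisfies $N(x)=0$ if and only if it is fixed by an open subgroup.
2. $H$ preserves analytic vectors and commutes with $N$.
3. For $V\in\mathrm{Rep}_\infty$, an element $x\in V\otimes\widetilde{\mathcal R}^I$ is analytic if and only if $\varphi(x)$ is. In that case $N\varphi(x)=c\,\varphi N(x)$.
4. The elements of $\mathcal A^I$ are analytic, and $N$ preserves $\mathcal A^I$ and each $\mathcal R_F^J$.

*Proof.* (1) We have $\delta(\gamma g)=\delta(\gamma)+\mu_\gamma\,\gamma(\delta(g))$. Fix $\gamma$ near $1$ and compute $\gamma g(x)$ in two ways. The identity principle gives $\sum\gamma(x_j)X^j=x(\delta(\gamma)+\mu_\gamma X)$, that is,
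$$\gamma(x_j)=\mu_\gamma^j\sum_i\binom{i+j}{j}x_{i+j}\,\delta(\gamma)^i .$$
So $x_j$ is analytic and $N(x_j)=j\lambda'x_j+(j+1)x_{j+1}$. If $x_1=0$, then $x_j=0$ for all $j\ge1$. The converse is clear.

(2) For $\gamma\in H$ we have $\gamma(\delta(\gamma^{-1}g\gamma))=\delta(g)$. Hence $\gamma(x)$ is analytic with coefficients $\gamma(x_j)$.

(3) We have $\varphi(\delta(g))=\psi(\delta(g))$, where
$$\psi(X)=\frac{f(u+\lambda X)-f(u)}{\varphi(\lambda)}=cX+\cdots.$$
Since $c$ is a unit, $\psi$ has a convergent compositional inverse.

(4) Let $Q$ be the minimal polynomial of $w$. Expand its coefficients as series in $X$. Since $Q'(w)$ is a unit, the implicit function theorem gives a convergent root $w(X)$ with $w(0)=w$. For $g$ near $1$, both $w(\delta(g))$ and $g(w)$ are roots of $g(Q)$ close to $w$, so they are equal.

Thus $w$ is analytic and $N(w)=-(NQ)(w)/Q'(w)\in\mathcal R_F^J$. The claim for $\mathcal A^I$ follows from (3). ∎

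## 4. Proof of Theorem A

**Proposition 4.1.** For $V\in\mathrm{Rep}_\infty$ there is a unique étale $\varphi$-module $D(V)\subset(V\otimes\widetilde{\mathcal R})^H$ over $\mathcal R$ with $\widetilde{\mathcal R}\otimes D(V)=\widetilde{\mathcal R}\otimes V$. Each of its elements is analytic on all intervals close to $0$, and $D(V)$ is stable under $N$.

*Proof.* Uniqueness follows from Lemma 2.1.

A representation of $G_{K_n}$ is a direct summand of the restriction of its induction to $G_{K_0}$. The projector preserves the module attached to the induction, by Lemma 2.1, and commutes with $N$. So we may assume that $V$ is a representation of $G_{K_0}$.

Let $T=[\varepsilon]-1$, so $t=\log(1+T)$, and let $\chi$ be the cyclotomic character. For $I$ close to $0$, let $S^I\subset B$ be the closure of $K_0[T^{\pm1}]$. We use the following facts from [CC] and [Ber02, §§4.1, 5.1].

* There are free, $G_{K_0}$-stable $S^I$-modules $M^I\subset V\otimes B$ with $B\otimes M^I=B\otimes V$. They are compatible with restriction, and $\varphi(M^I)$ generates $M^{I/p}$.
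* On $S^I$ and $M^I$, every $g$ near $1$ acts as $\exp(\log\chi(g)\,\Theta)$. Here $\Theta$ is a bounded derivation commuting with $\varphi$ and $G_{K_0}$, and $\Theta t=t$.

For small $s\in B$ define
$$\alpha_s(y)=\sum_{j\ge0}s^j\,\Theta^j(y)/j! .$$
This is a continuous ring homomorphism $S^I\to B$. It is semilinear on $M^I$, and it sends a fixed basis $\mathbf e$ of $M^I$ to a basis of $V\otimes B$. Moreover
$$\alpha_{s+s'}(y)=\sum_j\frac{s'^j}{j!}\alpha_s(\Theta^jy),\qquad g\alpha_s(y)=\alpha_{gs}(gy),\qquad\varphi\alpha_s(y)=\alpha_{\varphi s}(\varphi y).\tag{4.1}$$
Call a small $s$ *admissible* if $b_s:=b\exp(s)$ lies in $\mathcal A^I$. By Lemma 2.2 there are arbitrarily small admissible $s$.

*Step 1: for admissible $s$, the ring $\alpha_s(S^I)$ lies in one level.* We have $\alpha_s(t)=t\exp(s)=\lambda b_s$. For $j\gg0$ we have $(1+T)^{p^j}=\exp(p^jt)$ in $S^I$. So
$$\alpha_s(1+T)^{p^j}=\exp(p^j\lambda b_s)\in\mathcal A^I.$$
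By Lemma 2.2, $\alpha_s(T)^{\pm1}\in\mathcal A^I$. The claim follows because levels are closed.

*Step 2: a canonical module over $\mathcal A^I$.* Put $\mathcal D^I=\mathcal A^I\cdot\alpha_s(M^I)$. It is free with basis $\alpha_s(\mathbf e)$.

If $s_1,s_2$ are admissible, then $s_2-s_1=\log(b_{s_2}/b_{s_1})\in\mathcal A^I$. So $\mathcal D^I$ is independent of $s$, by (4.1).

For $g\in H$ we have $g(b)=\chi(g)b$, and $\varphi(b)=pEb/E(0)$. Thus $gs$ and $\varphi s$ are admissible when $s$ is admissible and small enough. Therefore $\mathcal D^I$ is stable under $H$, and $\varphi(\mathcal D^I)=\mathcal D^{I/p}$. Also $\mathcal D^J=\mathcal A^J\mathcal D^I$ for $J\subset I$.

*Step 3: analyticity.* For $g$ near $1$, formula (4.1) gives $g\alpha_s(\mathbf e)=\alpha_{s+s_g}(\mathbf e)$, where
$$s_g=gs-s+\log\chi(g)=\log\big(\mu_g\,g(b_s)/b_s\big).$$
By Lemma 3.1(4), $s_g$ is a convergent series in $\delta(g)$ with zero constant term. So $\alpha_s(\mathbf e)$ is analytic, and
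$$N\alpha_s(\mathbf e)=\big(\lambda'+N(b_s)/b_s\big)\,\alpha_s(\Theta\mathbf e)\in\mathcal D^I.$$
Since $\delta$ vanishes on $H$, an open subgroup of $H$ fixes $\alpha_s(\mathbf e)$.

*Step 4: descent.* Take $I=[r/p,r]$, $J=\{r/p\}$ and $\mathbf e'=\alpha_s(\mathbf e)$. Consider the finitely many matrices by which $H$ and $N$ act on $\mathbf e'$. Consider also the matrix of $\varphi(\mathbf e')$ in the basis $\mathbf e'$ over $\mathcal A^J$, and its inverse.

After replacing $(I,\mathbf e')$ by $(I/p^n,\varphi^n\mathbf e')$, these matrices have entries in $\mathcal R_F^I$ or $\mathcal R_F^J$ respectively. We can choose $F$ so that $H$ acts on $\mathcal R^I_F\mathbf e'$ through $\mathrm{Gal}(F/\mathcal E^\dagger)$.

By Galois descent, $D^I=(\mathcal R_F^I\mathbf e')^H$ is free over the principal ideal domain $\mathcal R^I$ and generates $\mathcal R_F^I\mathbf e'$. It is stable under $N$, and
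$$\mathcal R^JD^I=(\mathcal R^J_F\mathbf e')^H=\mathcal R^J\varphi(D^I).$$
So the $N$-stable modules $\mathcal R^{I/p^n}\varphi^n(D^I)$ glue to a vector bundle on a half-open annulus. This bundle is free by [Laz]. It gives an $N$-stable $\varphi$-module $D\subset(V\otimes\widetilde{\mathcal R})^H$ with $\widetilde{\mathcal R}\otimes D=\widetilde{\mathcal R}\otimes V$.

Finally, $D$ is semistable of slope $0$, since a destabilizing submodule would destabilize the trivial module $\widetilde{\mathcal R}\otimes V$. For any Frobenius lift, such a module is étale by Kedlaya's theorem [Ked08, Theorem 1.7.1]. ∎

By uniqueness, $D(-)$ commutes with tensor products and duals.

**Full faithfulness.** By Lemmas 2.1 and 3.1(1), $D(V)^{\varphi=1,N=0}$ consists of the vectors of $V^H$ with open stabilizer. An open subgroup containing $H$ contains some $G_{K_n}$. So this space is $\bigcup_nV^{G_{K_n}}$. Apply this to $\mathrm{Hom}(V_1,V_2)$.

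**Essential surjectivity.** Let $D$ be a differential $\varphi$-module. Choose a small $r$ that is not a power of $p$, and put $I=[r/p,r]$ and $J=\{r/p\}$.

The operators $N_j=\lambda^j\partial^j$ satisfy $N_{j+1}=(N-j\lambda')N_j$. So they preserve $D^I$ and have norm at most $A^j$ for some $A$. Since $\delta$ is continuous and vanishes on $H$, it is uniformly small on $G_{K_n}$ for large $n$. For $g\in G_{K_n}$ define an operator on $B\otimes D^I$ by
$$g(a\otimes x)=g(a)\sum_j\delta(g)^j\otimes N_j(x)/j! .$$
It is well defined by the Leibniz rule.

At the endpoints of $I$ the function $\lambda$ is a unit, and this is the ordinary Taylor series $\sum(gu-u)^j\partial^j/j!$. The identity $\gamma gu-u=\gamma(gu-u)+(\gamma u-u)$ shows that it defines a group action over $J$. By injectivity of restriction, it does so over $I$.

For $n$ large, the action commutes with $\varphi$ over $J$. This follows from the formal identity
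$$\sum_jX^j\,\partial^j(\varphi x)/j!=\sum_j\big(f(u+X)-f(u)\big)^j\varphi(\partial^jx)/j!,$$
whose two sides agree at $X=0$ and are killed by $\partial-d/dX$.

An element $a\in B$ with $\varphi(a)=a$ on $J$ glues with its Frobenius translates to an element of $\widetilde{\mathcal R}^{\varphi=1}=\mathbf Q_p$. So the action preserves $V(D)$. It is continuous and extends the action of $H$.

For the resulting $V\in\mathrm{Rep}_\infty$, uniqueness gives $D(V)=D$. The two operators $N$ agree by construction. ∎

## 5. Proof of Theorem B

Berger's ring $\widetilde{\mathcal R}_{\log}$ is the polynomial ring $\widetilde{\mathcal R}[\log u]$, where $\log u=\log[\bar u]+\log(u/[\bar u])$. We use two results from [Ber02, Proposition 3.4 and Theorem 3.6].

* $D_{\rm st}(V|_{G_L})=(V\otimes\widetilde{\mathcal R}_{\log}[1/t])^{G_L}$ for finite $L/K_0$, and $D_{\rm cris}$ is the part free of $\log u$.
* For a representation of $G_{K_0}$, $D_{\rm st}(V)\subset M^I[1/t,\log T]$ when $I$ is close to $0$.

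**Horizontal sections are periods.** For $g$ near $1$,
$$g(\lambda^{-1})=\mu_g^{-1}\lambda^{-1},\qquad g(\log u)=\log u+\log(1+\lambda\delta(g)/u).$$
So an element of $\mathcal R^{\rm nr}[1/\lambda,\log u]\otimes D$ is an analytic vector of some module $t^{-j}\bigoplus_{i\le j}(V\otimes B)(\log u)^i$, and $N=\lambda\partial$ on it. If it is horizontal, it has open stabilizer by Lemma 3.1(1). Hence it lies in $D_{\rm pst}(V)$.

**Periods are horizontal sections.** As before we may assume that $V$ is a representation of $G_{K_0}$. Take $I=[r/p,r]$ with $r$ small, and choose $j$ with $D_{\rm st}(V)\subset t^{-j}\bigoplus_{i\le j}M^I(\log T)^i$. For small admissible $s$, the formula for $\alpha_s$ makes sense on this module, and $\alpha_s$ fixes $D_{\rm st}(V)$ pointwise.

We have $\alpha_s(t^{-1})=(\lambda b_s)^{-1}$. To treat $\log T$, note that $\bar T^{p-1}$ and $\bar u^{pe}$ have the same valuation. So there is $\zeta\in\bar k^\times$ with $\|T^{p-1}/([\zeta]u^{pe})-1\|_I<1$ for small $r$. Then
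$$(p-1)\,\alpha_s(\log T)=pe\log u+\log\frac{\alpha_s(T)^{p-1}}{[\zeta]u^{pe}}\ \in\mathcal A^I[\log u].$$
Thus $D_{\rm st}(V)\subset\lambda^{-j}\mathcal A^I[\log u]\otimes D^I$.

Take $H$-invariants and apply $\varphi^n$, which is bijective on $D_{\rm st}(V)$. This gives $D_{\rm st}(V)\subset\lambda^{-j}D^{I/p^n}[\log u]$ for all $n\gg0$. Hence $D_{\rm st}(V)\subset D[1/\lambda,\log u]$.

Now let $L/K_0$ be finite Galois and let $U$ be the space of $\mathbf Q_p$-valued functions on its Galois group. Evaluation at $1$ maps $D_{\rm st}(V\otimes U)$ onto $D_{\rm st}(V|_{G_L})$. By uniqueness, $D(U)=\mathcal R\otimes(F\otimes U)^H$ for a suitable $F$. So evaluation maps $D(U)$ into $\mathcal R^{\rm nr}$.

Therefore $D_{\rm pst}(V)\subset\mathcal R^{\rm nr}[1/\lambda,\log u]\otimes D$, and its elements are horizontal by Lemma 3.1(1). Taking $H$-invariants gives the other two formulas in (1).

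**Part (2).** Apply (1) to the dual basis of periods of $V^*$. This shows that the inverse of the transition matrix has entries in the same ring.

**Part (3).** If $V$ is potentially semistable, there is a horizontal basis over some $(\mathcal R\otimes F)[1/\lambda,\log u]$. This cover is étale at $z_n$ for $n\gg0$. Expanding there gives a formal meromorphic horizontal basis after a finite extension of constants, and hence also before it.

For the converse we follow Berger's construction of $N_{\rm dR}$. Modify $D$ at each $z_n$, $n\gg0$, to the lattice spanned by the formal horizontal sections. Frobenius carries the lattice at $z_n$ to the lattice at $z_{n+1}$. So the modifications are uniformly bounded, and they define a $\varphi$-module $D'$ with $D'[1/\lambda]=D[1/\lambda]$ and $\partial D'\subset D'$.

By the $p$-adic local monodromy theorem [And, Ked04, Meb], $D'$ has a horizontal basis over $\mathcal R^{\rm nr}[\log u]$. By (1), $V$ is potentially semistable. ∎

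## 6. Propagation of poles

Let $\Delta$ be the open unit disc over $K_0$; "point" means closed point. Frobenius induces a finite flat map $\Phi:\Delta\to\Delta$ of degree $p$, with
$$|\Phi(y)|\le\max(|y|^p,|y|/p).$$
For $n\ge0$, the only preimage of $z_n$ is $z_{n+1}$, and $\Phi$ is unramified there. Put $z_{-n}=\Phi^n(z_0)$. The nonzero $z_n$, $n\in\mathbf Z$, have distinct absolute values.

A *backward path* from $x$ is a sequence $x=x_0,x_1,\dots$ with $x_1\ne0$ and $\Phi(x_{i+1})=x_i$. Along it, $|x_i|\to1$.

**Lemma 6.1.** Let $X$ be a column of functions, or of $1$-forms, with coefficients in $\mathcal R[1/\lambda]$. Suppose that $\varphi^*X=AX+X_0$, where $A$ and $X_0$ are meromorphic on $\Delta$.

1. $X$ extends meromorphically to $\Delta\setminus\{0\}$, and to $\Delta$ if $m<p$.
2. Suppose also that $A^{\pm1}$ and $X_0$ have no poles outside $z_0$, and that $(f,E)$ is not exceptional. Then $X$ is meromorphic on $\Delta$ and its poles lie among the $z_n$, $n\ge0$. The one exception is that a $1$-form may have a simple pole at $0$ when $m=p$.

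*Proof.* (1) Dividing by $du$ if necessary, assume that $X$ consists of functions. Suppose $X$ is meromorphic on $|u|>\rho$. Then $p^{-1}\mathrm{Tr}_\Phi(AX+X_0)$ is meromorphic on $|u|>\max(\rho^p,\rho/p)$ and equals $X$ near the boundary. Iterating extends $X$ to $\Delta\setminus\{0\}$. The equation persists by analytic continuation.

If $m<p$, choose $y\ne0$ with $\Phi(y)=0$. The equation shows that $\varphi^*X$ is meromorphic at $y$. Taking the trace from a small neighbourhood of $y$ shows that $X$ is meromorphic at $0$.

(2) Let $U=\Delta$ if $m<p$, and $U=\Delta\setminus\{0\}$ if $m=p$. Then $\Phi^{-1}(U)=U$. A function or $1$-form has a pole at $\Phi(y)$ if and only if its pullback has one at $y$. Hence:

> For $y\in U\setminus\{z_0\}$, the point $y$ is a pole of $X$ if and only if $\Phi(y)$ is.

Suppose that $x\in U$ is a pole different from all $z_n$, $n\ge0$. A backward path from $x$ that avoids $z_0$ would consist of poles tending to the boundary, none equal to a $z_n$ with $n\ge 0$. This is impossible.

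So every backward path from $x$ has the form $x_i=z_{i-n}$ with $n\ge1$. The integer $n$ is determined by $x$: when $x=0$, it is the least $n$ with $z_{-n}=0$. Thus there is exactly one backward path from $x$.

If $x=0$, it follows that the only zero of $\varphi^{n-1}(f/u^m)$ is $z_0$. Then $(f,E)$ is exceptional, contrary to assumption.

So $x=z_{-n}\ne0$, and $\Phi(x)$ is again a pole of the same kind. By induction, $z_{-i}\ne0$ and $\Phi^{-i}(z_{-i})=\{z_0\}$ for all $i\ge n$. Since $z_0$ has degree $e$, the ramification index of $\Phi^i$ at $z_0$ is at least $p^i/e$. But this index is the product of the ramification indices of $\Phi$ at the distinct points $z_0,\dots,z_{1-i}$. It is bounded, because $f'$ has finitely many zeros. This is a contradiction.

It remains to treat the point $0$ when $m=p$. Write $X=G$ or $X=G\,du/u$. We now know that $G$ is holomorphic on a punctured neighbourhood of $0$. Both $f/u^p$ and $uf'/(pf)$ are units of $\mathfrak S$. So for small $\rho$ the Gauss norms satisfy
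$$|G|_{\rho^p}=|\varphi(G)|_\rho\le A_0\max(1,|G|_\rho),$$
with $A_0\ge 1$ independent of $\rho$. Hence $|G|_{\rho^{p^i}}=O(A_0^i)$. A nonzero term in $u^{-j}$, $j>0$, would grow like $\rho^{-jp^i}$. So $G$ is holomorphic at $0$. ∎

For $f=u^p$, part (2) plays the role of Gao's Frobenius regularization.

## 7. Proof of Theorem C

For $r\ge p^{-n}$ we have the usual maps $\iota_n=\varphi^{-n}:\widetilde{\mathcal R}^r_{\log}[1/t]\to B_{\rm dR}$, with $\iota_{n+1}\varphi=\iota_n$. Put $\xi_n=\varphi^{-n}(u)-\pi_n$, a uniformizer of $B^+_{\rm dR}$. The map $\iota_n$ identifies the completed local ring of $\Delta$ at $z_n$ with $K_n[[\xi_n]]$.

The ring $\mathcal O[1/\lambda]$ and all semistable periods lie in $\widetilde{\mathcal R}^1_{\log}[1/t]$. If $m=p$, then
$$u/[\bar u]=\prod_{i\ge1}\varphi^{-i}(f/u^p)^{p^{i-1}}\in1+pA_{\inf}.$$
So in that case $\log u$ also lies in this ring, and $\iota_n(\log u)=\log\pi_n+\log(1+\xi_n/\pi_n)\in K_n[[\xi_n]]$. Moreover $\varphi(\log u)=p\log u+\log(f/u^p)\in\mathcal O[\log u]$.

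### Finite height implies the stated condition

Assume that $(f,E)$ is not exceptional and that $V|_H$ comes from $\mathfrak M$. By Lemma 2.1, $D(V)=\mathcal R\otimes\mathfrak M$. Let $\mathbf e$ be a basis of $\mathfrak M$, of rank $d$. Write $\varphi(\mathbf e)=\mathbf eP$ and $\partial(\mathbf e)\,du=\mathbf e\,\Omega$. Then
$$\varphi^*\Omega=P^{-1}\Omega P+P^{-1}dP .$$
By Lemma 6.1, $\Omega$ is meromorphic on $\Delta$ with at most a simple pole at $0$. Its residue $\nu$ at $0$ vanishes if $m<p$. If $m=p$, then $p\sigma(\nu)=P(0)^{-1}\nu P(0)$, so $\nu$ is nilpotent.

By the theory of regular singular points, there is a matrix $Y$, holomorphic near $0$ with $Y(0)=1$, such that
$$\mathbf d=\mathbf e\,Y\exp(-\nu\log u)$$
is horizontal. The formal solution converges near $0$ because its recursion only inverts the operators $j+\mathrm{ad}\,\nu$, whose inverses have norm $O(|j|^{-2d})$.

The basis $\varphi(\mathbf d)$ is also horizontal, so $\varphi(\mathbf d)=\mathbf dA$ with $A\in\mathrm{GL}_d(K_0)$. Comparing the terms free of $\log u$ gives
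$$P\varphi(Y)=YQ,\qquad Q\in\mathrm{GL}_d(\mathcal O).\tag{7.1}$$
Here $Q=A$ if $m<p$, and $Q=A\exp\big(\sigma(\nu)\log(f/u^p)\big)$ if $m=p$.

Equation (7.1) continues $Y$ meromorphically to $\Delta$; this is Dwork's trick. It shows that $Y^{\pm1}$ have poles only at the $z_n$, $n\ge0$, of orders independent of $n$. So $Y\in\mathrm{GL}_d(\mathcal O[1/\lambda])$.

By Theorem B, $\mathbf d$ is a $K_0$-basis of $\mathbf D=D_{\rm st}(V|_{G_{K_n}})$ for some $n$. Thus $V|_{G_{K_n}}$ is semistable, and it is crystalline if $m<p$.

Next we descend the filtration. We have $\mathbf e=\mathbf d\exp(\nu\log u)Y^{-1}$, so $\iota_j(\mathbf e)$ is defined for all $j\ge0$. For $j\gg0$ it is a basis of $V\otimes B^+_{\rm dR}$. Since $\iota_j(\mathbf e)=\iota_{j+1}(\mathbf e)\,\iota_{j+1}(P)$ and $P$ is invertible at $z_{j+1}$, this also holds for $j=0$.

So $V\otimes B^+_{\rm dR}$ is the scalar extension of a $K[[\xi_0]]$-lattice in $\mathbf D\otimes K((\xi_0))$. Now $\mathrm{Fil}^i(\mathbf D\otimes C)$ is the image of
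$$(\mathbf D\otimes B_{\rm dR}^+)\cap\xi_0^i(V\otimes B^+_{\rm dR}).$$
By flatness, the filtration is defined over $K$.

Since $K_n/K$ is totally ramified, $\mathbf D$ is weakly admissible over $K$ as well. By [CF] it comes from a semistable representation $V_0$ of $G_K$, crystalline if $m<p$. We have $V_0|_{G_{K_n}}\simeq V|_{G_{K_n}}$.

By (7.1), $P$ and $Y$ have the same elementary divisors at $z_0$. Those of $Y$ give the position of $\mathbf D\otimes B^+_{\rm dR}$ relative to $V\otimes B^+_{\rm dR}$. Their exponents are therefore the jumps of the filtration.

Finally, let $G'$ be the kernel of the action of inertia on $D_{\rm pst}(V)$. It is normal in $G_K$ and contains the inertia subgroup of $G_{K_n}$. The isomorphism $V_0\simeq V$ is $G'$-equivariant, since it is so on $D_{\rm pst}$. The fixed field $L$ of $G'G_{K_n}$ has the required property.

### The converse

It suffices to treat $V$ crystalline over $K$, or semistable over $K$ when $m=p$. We follow Kisin's construction [Kis, §§1.2–1.3].

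Let $\mathbf D=D_{\rm st}(V)$. In the crystalline case put $\mathcal N=\mathcal O\otimes\mathbf D$. In the semistable case let $\mathcal N$ be the kernel of the monodromy operator on $\mathcal O[\log u]\otimes\mathbf D$. In both cases $\mathcal N$ is free over $\mathcal O$ and $\varphi^*\mathcal N=\mathcal N$. By Theorem B(2), $\mathcal R[1/\lambda]\otimes\mathcal N=D(V)[1/\lambda]$. Put
$$\mathcal M=\{x\in\mathcal N[1/\lambda]:\ \iota_n(x)\in V\otimes B^+_{\rm dR}\text{ for all }n\ge0\}.$$
The lattice $V\otimes B^+_{\rm dR}=\mathrm{Fil}^0(\mathbf D\otimes B_{\rm dR})$ is defined over each $K_n[[\xi_n]]$, because the filtration is defined over $K$. So $\mathcal M$ is a free $\mathcal O$-module whose completion at $z_n$ is this lattice.

Hence $\mathcal R\otimes\mathcal M=D(V)$. Since $\iota_{n+1}\varphi=\iota_n$, we also have $\varphi^*\mathcal M[1/E]=\mathcal M[1/E]$.

We now use the factorization $\mathrm{GL}_d(\mathcal R)=\mathrm{GL}_d(\mathcal O)\,\mathrm{GL}_d(\mathcal E^\dagger)$, which does not involve Frobenius ([Ked04, Proposition 6.5]; cf. [Kis, Lemma 1.3.13]). It gives a basis of $\mathcal M$ that is also a basis of the étale model $D^\dagger$. In this basis the matrix of $\varphi$ lies in $\mathrm{GL}_d(\mathfrak S[1/p,1/E])$.

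Intersect the $\mathfrak S[1/p]$-span of this basis with an étale lattice in $D^\dagger$. The result is a reflexive, hence free, $\mathfrak S$-module $\mathfrak M$. It agrees with $\varphi^*\mathfrak M$ at every height one prime other than $(E)$. This proves (1) and (2).

### The exceptional case

Write $f=u^mf_0$. By assumption, $f_0A_{\inf}$ is a power of $\varphi^{-n}(\ker\theta)$, so it is stable under $G_K$. For $g\in G_K$ put $w_g=g(f_0)/f_0\in A_{\inf}^\times$ and $\eta_g=g(u)/u\in W(C^\flat)^\times$. Then
$$\varphi(\eta_g)=\eta_g^m\,w_g.\tag{7.2}$$

*We have $\eta_g\in A_{\inf}^\times$.* Modulo $p$, (7.2) reads $\bar\eta_g^{\,p-m}=\bar w_g$, so $|\bar\eta_g|=1$. Suppose that $\eta_g=\eta'(1+p^iy)$ with $\eta'\in A_{\inf}^\times$ and $i\ge 1$. Then (7.2) gives $\bar y^p-m\bar y\in\mathcal O_{C^\flat}$, so $\bar y\in\mathcal O_{C^\flat}$. The claim follows by induction on $i$.

Let $\kappa(g)\in W(\bar k)^\times$ be the image of $\eta_g$. This is a continuous cocycle, trivial on $H$. The image $a$ of $u$ in $pW(\bar k)$ satisfies $\sigma(a)=f(a)$, so $a=0$ by comparing valuations. Thus $f_0$ and $g(f_0)$ both map to $f_0(0)\ne0$, and $w_g$ maps to $1$. Therefore $\sigma(\kappa(g))=\kappa(g)^m$.

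*If $\kappa(g)=1$, then $g\in H$.* Put $y=\eta_g-1$ and suppose $y\ne0$. Both $y$ and $u$ lie in $W(\mathfrak m_{C^\flat})$, so $\|y\|_r$ and $\|u\|_r$ tend to $0$ as $r\to\infty$. For large $r$,
$$\|w_g-1\|_r\le\|u\|_r\|y\|_r/|f_0(0)|<\|y\|_r .$$
Since $p\nmid m$, equation (7.2) gives $\|y\|_{pr}=\|\varphi(y)\|_r=\|y\|_r$ for all large $r$. This contradicts $\|y\|_r\to0$.

So on inertia, $\kappa$ is a homomorphism with infinite image. Only finitely many solutions of $\sigma(x)=x^m$ in $W(\bar k)^\times$ have logarithm $0$. Hence $\log\kappa$ also has infinite image on inertia.

The cocycle $\log\kappa$ takes values in $W(\bar k)[1/p]^{\sigma=m}$, a one-dimensional unramified representation. It defines an extension $V$ of $\mathbf Q_p$ by this representation. On $H$ the extension splits, so $V|_H$ is unramified and $V$ has finite $E$-height.

If $V$ were Hodge–Tate, its weights would be zero, and inertia would act through a finite quotient by [Sen]. It does not. ∎

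## 8. Full faithfulness

### Proof of Theorem D

Let $a=f'(0)$. If $a\ne0$, define the Koenigs function
$$\ell=u\prod_{i\ge0}\varphi^i\big(f/(au)\big)\in\mathcal O.$$
It satisfies $\varphi(\ell)=a\ell$ and $\ell'=\prod_{i\ge0}\varphi^i(f'/a)$. Let $\mu\ge1$ be the order of $\ell-\ell(\pi)$ at $\pi$. Since $\frac d{du}\varphi^n(u)=\prod_{i<n}\varphi^i(f')$, the condition in the theorem says that $v\le h$ and $v\le\mu$.

**The condition implies failure.** Let $\mathbf D=K_0d_0\oplus K_0d_1$, with $\varphi d_0=d_0$ and $\varphi d_1=a^{-1}d_1$. Give it the filtration with jumps $-v$ and $0$ for which $\mathrm{Fil}^0=K(d_0+\ell(\pi)d_1)$. The only $\varphi$-stable lines are $K_0d_0$ and $K_0d_1$, and checking these shows that $\mathbf D$ is weakly admissible. Let $V$ be the corresponding crystalline representation.

Since $\mu\ge v$, we have
$$d_0+\ell d_1\in\mathrm{Fil}^0(B_{\rm cris}\otimes\mathbf D)^{\varphi=1}=V.$$
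This vector is fixed by $H$. It is not fixed by $G_K$, because $\ell\notin K_0$. So it gives an $H$-equivariant map $\mathbf Q_p\to V$ that is not $G_K$-equivariant. Both representations have weights in $[0,h]$, with the convention that $\chi$ has weight $1$.

**Failure implies the condition.** Taking a Hom, we get a crystalline $V$ with filtration jumps in $[-h,h]$ and a vector $x\in V^H\setminus V^{G_K}$. Put $\mathbf D=D_{\rm cris}(V)$. By Lemma 2.1 and Theorem B, $x\in(\mathcal R[1/\lambda]\otimes\mathbf D)^{\varphi=1}$, and $x\notin\mathbf D$. By Lemma 6.1, $x$ is meromorphic on $\Delta$.

Frobenius multiplies the order at $0$ by $m$. Apply this to $x$ if it has a pole at $0$, and to $x-x(0)$ otherwise. We find $m=1$, so $a\ne0$.

Expand $x=\sum_{i\in\Sigma}\ell^id_i$ with $0\ne d_i\in\mathbf D$. Then $\varphi(d_i)=a^{-i}d_i$. The lines $K_0d_i$ have distinct slopes, so the $d_i$ are independent and $\Sigma$ is finite. Also $\Sigma\ne\{0\}$. Weak admissibility gives
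$$-h\le t_H(d_i)\le-iv.\tag{8.1}$$
Applying $\iota_0$ shows that $x$ lies in $\Lambda=\mathrm{Fil}^0(K((\xi_0))\otimes\mathbf D)$. This lattice is stable under the derivations in $K[[\xi_0]]\,\xi_0\frac{d}{d\xi_0}$.

*Case $\ell(\pi)=0$.* The derivation $\ell\,d/d\ell$ preserves $\Lambda$ and separates the terms of $x$. So $\ell^id_i\in\Lambda$, which means $t_H(d_i)\ge-i\mu$.

If some $i>0$ occurs, (8.1) gives $v\le\mu$ and $v\le h$.

Otherwise some $i<0$ occurs, so $x$ has a pole at $0$. By Lemma 6.1 the pair $(f,E)$ is exceptional. Thus some $\varphi^n(f/u)$ is a unit times $E^j$, and constant terms show that $j=v$. Hence $\mu\ge v$ and $h\ge t_H(d_i)\ge|i|\mu\ge v$.

*Case $\ell(\pi)\ne0$.* Then $(f,E)$ is not exceptional, so $\Sigma\subset\mathbf Z_{\ge0}$. Some $i>0$ occurs, and (8.1) gives $v\le h$.

The series $w=\log(\ell/\ell(\pi))\in K[[\xi_0]]$ has order $\mu$, and
$$x=\sum_j\frac{w^j}{j!}\,y_j,\qquad y_j=\sum_{i\in\Sigma}i^j\ell(\pi)^id_i.$$
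All but finitely many terms lie in $\Lambda$, and $w\,d/dw$ separates the rest. So $y_j\in\mathrm{Fil}^{-j\mu}$ for all $j$.

Let $l=|\Sigma|$ and let $\mathbf D'$ be the span of the $d_i$. By the Vandermonde determinant, $y_0,\dots,y_{l-1}$ is a basis of $K\otimes\mathbf D'$. Hence
$$-\mu\binom l2\le t_H(\mathbf D')\le t_N(\mathbf D')=-v\sum_{i\in\Sigma}i.$$
The last sum is positive and at least $\binom l2$. So $v\le\mu$. ∎

### Proof of Theorem E

We have $dc/c=df'/f'+d\lambda/\lambda-\varphi^*(d\lambda/\lambda)$. Write $\omega+d\lambda/\lambda=a\,du/\lambda$. The equation of the theorem becomes
$$a-c\,\varphi(a)=\lambda c'/c,\qquad a\in\mathcal R.\tag{8.2}$$
By Theorem A and Lemma 2.1, full faithfulness fails exactly when some differential $\varphi$-module $D$ has a vector $x$ with $\varphi x=x$ and $Nx\ne0$.

Given a solution of (8.2), such a module is $\mathcal Rx\oplus\mathcal Ry$ with
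$$\varphi x=x,\qquad\varphi y=c^{-1}y,\qquad Nx=y,\qquad Ny=ay.$$

Conversely, take such an $x$, and let $l$ be the rank of the span of the $N^ix$. Put $y=x\wedge Nx\wedge\dots\wedge N^{l-1}x\ne0$ and $q=\binom l2$. From $\varphi(N^ix)=(c^{-1}N)^ix$ we get $\varphi(y)=c^{-q}y$.

By Lemma 2.1, applied to an étale twist, $y$ lies in $\bigwedge^lD^\dagger$. So $y$ generates a direct summand of $\bigwedge^lD$, and $Ny=a_1y$ with $a_1\in\mathcal R$. The relation $N\varphi=c\varphi N$ gives
$$a_1-c\,\varphi(a_1)=q\,\lambda c'/c.$$
If $l\ge2$, then $a_1/q$ solves (8.2). If $l=1$, then $a_1=c\varphi(a_1)\neq0$. By Lemma 2.1, $a_1$ is a unit, and $\lambda a_1'/a_1$ solves (8.2). This proves the criterion.

**Claim.** There is no solution $\omega$ if $f'$ has a zero $y$ whose forward orbit contains neither $0$ nor any $z_n$, $n\in\mathbf Z$.

Suppose that $\omega$ is a solution. By Lemma 6.1(1) it is meromorphic on $\Delta\setminus\{0\}$. Let $Z$ be the set of points whose forward orbit meets that of $y$. It contains neither $0$ nor any $z_n$.

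For $x\in Z$, let $e_x$ be the ramification index of $\Phi$ and put $\beta(x)=1+\mathrm{res}_x\omega$. Taking residues in the equation gives $\beta(x)=e_x\,\beta(\Phi(x))$. Near the boundary, $\beta=1$ on $Z$. Hence along every backward path from $x$,
$$\beta(x)=\prod_{i\ge1}e_{x_i}^{-1}.$$
In particular $\beta(y_i)<1$ for $y_i=\Phi^i(y)$ and $i\ge1$.

For large $i$, the point $y_{i-1}$ is unramified and has the same degree as $y_i$. So $y_i$ has another preimage $y_i'$. The $y_i'$ are distinct and lie outside the forward orbit of $y$. The forward orbits of the finitely many critical points in $Z$ contain only finitely many points outside that orbit.

Thus for large $i$, a backward path from $y_i$ through $y_i'$ meets no critical point. This gives $\beta(y_i)=1$, a contradiction. The claim follows.

Finally take $f=u^p+p^3u$. A zero $y$ of $f'$ has valuation $2/(p-1)$, and $f(y)$ has valuation $2p/(p-1)$. This exceeds $3/(p-1)$, the valuation of the nonzero roots of $f$. So the forward orbit of $y$ avoids $0$. The set $Z$ is countable, and the claim applies whenever $z_0\notin Z$. ∎

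## References

* [And] Y. André, *Filtrations de type Hasse–Arf et monodromie p-adique*, Invent. Math. 148 (2002).
* [Ber02] L. Berger, *Représentations p-adiques et équations différentielles*, Invent. Math. 148 (2002).
* [Ber08] L. Berger, *Équations différentielles p-adiques et (φ,N)-modules filtrés*, Astérisque 319 (2008).
* [Ber16] L. Berger, *Multivariable (φ,Γ)-modules and locally analytic vectors*, Duke Math. J. 165 (2016).
* [BC] L. Berger, P. Colmez, *Théorie de Sen et vecteurs localement analytiques*, Ann. Sci. ÉNS 49 (2016).
* [BS] B. Bhatt, P. Scholze, *Prismatic F-crystals and crystalline Galois representations*, Camb. J. Math. 11 (2023).
* [CL] B. Cais, T. Liu, *On F-crystalline representations*, Doc. Math. 21 (2016).
* [CC] F. Cherbonnier, P. Colmez, *Représentations p-adiques surconvergentes*, Invent. Math. 133 (1998).
* [CF] P. Colmez, J.-M. Fontaine, *Construction des représentations p-adiques semi-stables*, Invent. Math. 140 (2000).
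* [DL] H. Du, T. Liu, *A new method for overconvergence of (φ,Γ)-modules*, arXiv:2211.14712.
* [Fon] J.-M. Fontaine, *Représentations p-adiques des corps locaux I*, The Grothendieck Festschrift II (1990).
* [Gao] H. Gao, *Breuil–Kisin modules and integral p-adic Hodge theory*, J. Eur. Math. Soc. 25 (2023).
* [GP] H. Gao, L. Poyeton, *Locally analytic vectors and overconvergent (φ,τ)-modules*, J. Inst. Math. Jussieu 20 (2021).
* [Ked04] K. Kedlaya, *A p-adic local monodromy theorem*, Ann. of Math. 160 (2004).
* [Ked08] K. Kedlaya, *Slope filtrations for relative Frobenius*, Astérisque 319 (2008).
* [KL] K. Kedlaya, R. Liu, *Relative p-adic Hodge theory: foundations*, Astérisque 371 (2015).
* [Kis] M. Kisin, *Crystalline representations and F-crystals*, Progr. Math. 253 (2006).
* [Laz] M. Lazard, *Les zéros des fonctions analytiques d'une variable sur un corps valué complet*, Publ. Math. IHÉS 14 (1962).
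* [Meb] Z. Mebkhout, *Analogue p-adique du théorème de Turrittin et le théorème de la monodromie p-adique*, Invent. Math. 148 (2002).
* [Mon] K. Mondal, *Potential semistability of finite height Galois representations: relative case*, arXiv:2606.26043.
* [Poy] L. Poyeton, *(φ,τ)-modules différentiels et représentations potentiellement semi-stables*, arXiv:1912.02104.
* [RAP] *Rational analytic prismatization*, arXiv:2610.27918.
* [Sen] S. Sen, *Continuous cohomology and p-adic Galois representations*, Invent. Math. 62 (1980).
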